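\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\On}{\mathcal O_n}
\newcommand{\fe}{f_\varepsilon}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator*{\med}{med}

\begin{document}
\title[Sharp dependence conditions in ARCH-type models]{Sharp dependence conditions for adaptive density estimation in general ARCH models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_t=\sigma_t\eta_t$, where the stationary volatility $\sigma_t$ may depend on the past of the noise. We construct an estimator of the density of $\ln(\sigma_t^2)$ that satisfies an oracle inequality with leading constant arbitrarily close to one. On a ball of $\LL_2$, the remainder is of order $1/n$ as soon as the strong mixing coefficients of the volatility are summable. No estimator achieves this under a slower rate of mixing. We obtain the corresponding necessary and sufficient condition for $\tau$-dependence, and the optimal remainder for every polynomial mixing rate. For ARCH$(\infty)$ processes with finite variance and Gaussian or Student noise, the oracle inequality needs no assumption on the decay of the coefficients.
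\end{abstract}
\maketitle

\section{Introduction}

We work in the general ARCH-type model studied by Comte, Dedecker and Taupin \cite{CDT}. The sequence $((Y_t,\sigma_t))_{t\ge0}$ is strictly stationary and
\begin{equation}\label{model}
Y_t=\sigma_t\eta_t .
\end{equation}
The $\eta_t$ are i.i.d., and the future noise $(\eta_i)_{i\ge t}$ is independent of $(\sigma_i,\eta_{i-1})_{0\le i\le t}$ for every $t$. Taking logarithms gives
\[
Z_t=X_t+\varepsilon_t,\qquad Z_t=\ln(Y_t^2),\quad X_t=\ln(\sigma_t^2),\quad \varepsilon_t=\ln(\eta_t^2).
\]
The problem is to estimate the density $g\in\LL_2(\mathbb R)$ of $X_t$ from $Z_1,\dots,Z_n$, knowing neither the smoothness of $g$ nor the strength of the dependence. The density $\fe$ of $\varepsilon_t$ is known. Writing $u^*(x)=\int e^{ixy}u(y)\,dy$, we assume throughout that
\begin{equation}\label{noise}
|\fe^*(x)|\asymp(1+x^2)^{-\gamma/2}\exp(-\mu|x|^\delta),\qquad x\in\mathbb R .
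\end{equation}
Either $\delta=\mu=0$ and $\gamma>1/2$ (ordinary smooth errors), or $\delta,\mu>0$ and $\gamma\in\mathbb R$ (super smooth errors). Gaussian and Student variables $\eta_t$ both give $\delta=1$.

Let $g_m$ have Fourier transform $g^*\ind_{[-\pi m,\pi m]}$, and set
\[
\Delta(m)=\frac1{2\pi}\int_{-\pi m}^{\pi m}\frac{dx}{|\fe^*(x)|^2}.
\]
The main result of \cite{CDT}, their Theorem 4.1, extends to \eqref{model} the i.i.d.\ bound of Comte, Rozenholc and Taupin \cite{CRT}. If $\int x^2g^2(x)\,dx<\infty$, the risk of their penalized estimator is at most
\begin{equation}\label{old}
C\inf_m\big[\|g-g_m\|^2+\pen(m)\big]+\frac{C'}n,
\end{equation}
with a penalty of order $m^{\min((3\delta-1)_+/2,\,\delta)}\Delta(m)/n$. The dependence coefficients of $(Z_t,X_t)$ must be $O(k^{-a})$. The exponent must satisfy $a>4$ for $\beta$-mixing, and also for $\tau$-dependence when $\delta>0$. For $\tau$-dependence with $\delta=0$, the conditions are $\gamma\ge3/2$ and $a>4+2/(2\gamma+1)$.

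Related results concern inputs independent of the noise \cite{CDT2} and linear functionals of $g$ (Butucea and Comte \cite{BC}). Fast mixing is also commonly assumed when the $X_t$ are observed directly: see Lerasle \cite{Ler} ($\beta$-mixing, $a>3$), Asin and Johannes \cite{AJ} ($\beta$-mixing, $a>4$), and Ammous, Dedecker and Duval \cite{ADD} (strong mixing, $a>5$, with a logarithmic loss). Kulik \cite{Kul} treats deconvolution of long memory linear processes, with a non-adaptive bandwidth.

In this paper we determine the dependence conditions under which some estimator satisfies an inequality of the form \eqref{old}. Define $m_n$ by $\Delta(m_n)=n$.
\begin{itemize}
\item For strong mixing or $\beta$-mixing at rate $b(k)$, and $g$ in a ball of $\LL_2$, the remainder $1/n$ is attainable if and only if $\sum b(k)<\infty$. Thus $a>4$ becomes $a>1$.
\item For $\tau$-dependence at rate $b(k)$, it is attainable if and only if $\sum b(k)<\infty$ and $m_nb(n)=O(1/n)$. This means $a>1$ if $\delta>0$, and $a\ge1+1/(2\gamma+1)$ if $\delta=0$, for every $\gamma>1/2$.
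\item For slower polynomial rates we find the exact order of the best remainder, except in one boundary case of $\tau$-dependence.
\end{itemize}
A single estimator gives all the upper bounds. Its leading constant is arbitrarily close to $1$, and no tail condition on $g$ is used. Its penalty is exactly $\Delta(m)/n$ for $\delta<1/2$, and it is of smaller order than that of \cite{CDT} for $1/3<\delta<1$.

We split the stochastic error into a martingale and the empirical process of the hidden $X_t$. The martingale carries all the ill-posedness and needs no mixing assumption. The second part is controlled by taking medians over a fixed number of subsamples, so that decoupling is used only at lags of order $n$. A martingale decomposition of this kind appears in \cite{Kul}. Medians over subsamples go back to Nemirovsky and Yudin \cite{NY}; see Hsu and Sabato \cite{HS} for metric spaces and Lerasle and Oliveira \cite{LO} for mixing data. Slowly growing frequency blocks are used for inverse problems by Cavalier and Tsybakov \cite{CT}.

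Section \ref{sdep} introduces the examples and the dependence coefficients, and Section \ref{sest} the estimator. Upper and lower bounds are stated in Section \ref{sbounds} and proved in Section \ref{sproofs}.

\section{The model and its dependence properties}\label{sdep}

\subsection{Models and examples}
Model \eqref{model} contains the case where $(X_t)$ is any stationary sequence independent of the noise. It also contains the ARCH$(\infty)$ model
\begin{equation}\label{arch}
\sigma_t^2=w_0+\sum_{j\ge1}w_jY_{t-j}^2,\qquad w_0>0,\quad w_j\ge0,\quad \bar w=\sum_{j\ge1}w_j<1,
\end{equation}
with $\E\eta_0^2=1$, and hence the GARCH processes with finite variance. We take the stationary solution given by Giraitis, Kokoszka and Leipus \cite{GKL}:
\begin{equation}\label{volterra}
\sigma_t^2=w_0+w_0\sum_{l\ge1}\ \sum_{j_1,\dots,j_l\ge1}w_{j_1}\cdots w_{j_l}\,\eta^2_{t-j_1}\cdots\eta^2_{t-j_1-\dots-j_l}.
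\end{equation}

\subsection{Measures of dependence}
For a $\sigma$-algebra $\mathcal M$ and a random element $\xi$, let
\begin{align*}
\alpha(\mathcal M,\xi)&=\sup_{A\in\mathcal M,\,B\in\sigma(\xi)}|\PP(A\cap B)-\PP(A)\PP(B)|,\\
\beta(\mathcal M,\xi)&=\E\sup_B|\PP_{\xi|\mathcal M}(B)-\PP_\xi(B)|.
\end{align*}
If $\xi\in\mathbb R^l$ is integrable, let $\tau(\mathcal M,\xi)=\E\,W_1(\PP_{\xi|\mathcal M},\PP_\xi)$, where $W_1$ is the Kantorovich distance for the norm $|x|_l=l^{-1}\sum|x_i|$.

Put $\F_i=\sigma(X_0,\dots,X_i)$, with $\F_i$ trivial for $i<0$. For $k\ge1$, let $\alpha(k)$ be the supremum of $\alpha(\F_i,(X_{i_1},\dots,X_{i_l}))$ over $i\ge0$, $l\ge1$ and $i+k\le i_1<\dots<i_l$. Define $\beta(k)$ and $\tau(k)$ in the same way, and let $\beta_1(k)=\beta(\sigma(X_0),X_k)$. These coefficients involve only the volatility, so they are at most those of $(Z_t,X_t)$ used in \cite{CDT}. Moreover $\alpha(k)\le\beta(k)$.

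We use two known facts. First, there is an absolute constant $C$ such that bounded random variables $U,V$ in a separable real Hilbert space satisfy
\begin{equation}\label{cov}
|\E\langle U,V\rangle-\langle\E U,\E V\rangle|\le C\,\alpha(\sigma(U),V)\,\operatorname{ess\,sup}\|U\|\,\operatorname{ess\,sup}\|V\|
\end{equation}
(see \cite{DPh,MPU}). Second, using an auxiliary independent uniform variable, one can construct a copy $\xi^\star$ of $\xi$, independent of $\mathcal M$, such that
\begin{equation}\label{coupling}
\E|\xi-\xi^\star|_l=\tau(\mathcal M,\xi).
\end{equation}
This copy is measurable with respect to $\mathcal M$, $\xi$ and the auxiliary variable (Dedecker and Prieur \cite{DP}). Conversely, any copy $\xi^\star$ independent of $\mathcal M$ gives $\tau(\mathcal M,\xi)\le\E|\xi-\xi^\star|_l$ and $\beta(\mathcal M,\xi)\le\PP(\xi\ne\xi^\star)$.

\subsection{Application to ARCH models}
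The following properties come from standard coupling arguments, given at the end of the paper.

\begin{prop}\label{parch}
Consider Model \eqref{arch}.
\begin{enumerate}
\item If $w_j=O(j^{-1-a})$ with $a>0$, then $\tau(k)=O(k^{-a})$.
\item If $\eta_0$ has a moment of order larger than $2$, there are $C,c>0$ such that, for all $N\ge1$ and $x\in\mathbb R$,
\[
\E\Big|\frac1N\sum_{t=1}^Ne^{ixX_t}-g^*(x)\Big|^2\le C(1+x^2)N^{-c}.
\]
\end{enumerate}
\end{prop}

\section{The estimators}\label{sest}

Fix $\kappa\in(0,1/10]$. Let $p=(2\gamma+1)/(2\gamma-1)$ if $\delta=0$, and $p=2$ if $\delta>0$. Let $r$ be the smallest integer larger than $\max(4,p)$, and put $L=4r-1$. For instance, $L=19$ for all super smooth errors. We assume that $n\ge2L/\kappa$.

\subsection{The projection spaces}
Let $\|\cdot\|$ be the norm of $\LL_2(\mathbb R)$. For real $m\ge0$, let $P_m$ multiply the Fourier transform of a function or a finite measure by $\ind_{[-\pi m,\pi m]}$. Thus $g_m=P_mg$. By \eqref{noise}, on the range $\Delta(m)\ge1$,
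\begin{equation}\label{Dorder}
\Delta(m)\asymp m^{2\gamma+1-\delta}e^{2\mu(\pi m)^\delta}\asymp m^{1-\delta}\sup_{|x|\le\pi m}|\fe^*(x)|^{-2}.
\end{equation}
Hence, for $y\ge1$,
\begin{equation}\label{Dinv}
\Delta^{-1}(y)\asymp y^{1/(2\gamma+1)}\ \text{ if }\delta=0,\qquad \Delta^{-1}(y)\asymp(\ln(2+y))^{1/\delta}\ \text{ if }\delta>0 .
\end{equation}
This gives in particular the order of $m_n=\Delta^{-1}(n)$.

Define $0=\omega_0<\omega_1<\dots<\omega_J=m_n$ by $\Delta(\omega_j)=n(1+\kappa)^{j-J}$ for $j\ge1$, where $J$ is such that $1\le\Delta(\omega_1)<1+\kappa$. Set
\[
\Pi_j=P_{\omega_j}-P_{\omega_{j-1}},\qquad d_j=\Delta(\omega_j)-\Delta(\omega_{j-1}),\qquad d_j'=d_j-(\omega_j-\omega_{j-1}).
\]
Note that $0\le d_j'\le d_j$ and $d_j\ge\kappa\Delta(\omega_j)/(1+\kappa)$.

\subsection{Construction of the subsample estimators}
Let $N=\lfloor n/L\rfloor$, so that $n\le(1+\kappa)LN$. Put $I_\ell=\{(\ell-1)N+1,\dots,\ell N\}$ for $1\le\ell\le L$, and $I_0=I_1\cup\dots\cup I_L$. For $0\le\ell\le L$, we estimate $h_j=\Pi_jg$ by the real function $\hat h_j^\ell$ with Fourier transform
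\[
\frac1{|I_\ell|}\sum_{t\in I_\ell}\frac{e^{ixZ_t}}{\fe^*(x)}\,\ind_{\mathcal B_j}(x),\qquad \mathcal B_j=\{x:\pi\omega_{j-1}<|x|\le\pi\omega_j\}.
\]

\subsection{The adaptive estimator}
For a constant $A\ge1$, define
\[
\pen(m)=\Gamma(m)\frac{\Delta(m)}n,\qquad
\Gamma(m)=\begin{cases}1&\text{if }\delta<1/2,\\ A(1+m)^{\min(2\delta-1,\,\delta)}&\text{if }\delta\ge1/2,\end{cases}
\]
and let $\lambda_j=\Gamma(\omega_{j-1})d_j/n$. All medians below are over $\ell=1,\dots,L$. For each $j$ we proceed as follows.
\begin{enumerate}
\item Compute $\hat s_j=\med_\ell\|\hat h_j^\ell\|^2-d_j'/N$.
\item Let $\bar h_j$ minimize $\med_\ell\|u-\hat h_j^\ell\|$ over $u\in\{\hat h_j^1,\dots,\hat h_j^L\}$.
\item Let $\check h_j$ be the projection of $\hat h_j^0$ on the closed ball with center $\bar h_j$ and radius $7\sqrt{L\lambda_j}$. Put $\tilde h_j=\check h_j\ind_{\{\hat s_j>\lambda_j\}}$.
\end{enumerate}
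Finally, for $R\in[1,\infty]$, let $\tilde g$ be the projection of $\sum_{j=1}^J\tilde h_j$ on $\{u:\|u\|\le R\}$. The choice $R=\infty$ is allowed. We compare the risk of $\tilde g$ with
\[
\On(g)=\inf_{0<m\le m_n}\big[\|g-g_m\|^2+\pen(m)\big].
\]
From now on $A\ge A_0$, where $A_0$ is given by Lemma \ref{lmart} and depends only on the known quantities $\kappa$ and $\fe$.

\section{Density estimation bounds}\label{sbounds}

\subsection{A bound without dependence conditions}
Let $\nu_\ell$ be the empirical measure of the hidden variables $(X_t)_{t\in I_\ell}$, and let $Q_\ell(m)=\|P_m(\nu_\ell-g)\|^2$. For $c_*\in(0,1)$, set
\[
V_\ell=\sup\big\{Q_\ell(m):\ \omega_1\le m\le m_n,\ Q_\ell(m)\ge c_*\Delta(m)/n\big\},
\]
with $\sup\emptyset=0$. The letter $\cI$ denotes a set of $r$ elements of $\{1,\dots,L\}$ that all have the same parity.

\begin{prop}\label{pgen}
There are constants $c_*$ and $C$, depending only on $\fe,\kappa,A$, with the following property. If $\|g\|\le R$ and $x\ge0$ satisfies $\PP(V_1>x)\le c_*$, then
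\begin{equation}\label{gen}
\E\|\tilde g-g\|^2\le(1+8\kappa)\On(g)+C\Big[\frac1n+R^2\wedge x+\max_{\cI}\E\Big(R^2\wedge\min_{\ell\in\cI}V_\ell\Big)\Big].
\end{equation}
In particular,
\begin{equation}\label{crude}
\E\|\tilde g-g\|^2\le(1+8\kappa)\On(g)+C\Big[\frac1n+R^2\wedge\E Q_1(m_n)\Big].
\end{equation}
\end{prop}

The remainder does not depend on how the noise feeds back into the volatility.

\subsection{Adaptive bound}
Let $(b(k))_{k\ge0}$ be a nonincreasing sequence tending to $0$, with $b(0)=1$. Define
\[
q_n=\min\Big\{q\ge1:q^2\ge n\sum_{k=0}^{q-1}b(k)\Big\},\qquad B_n=\sum_{k=0}^{q_n-1}b(k),\qquad \Sigma_n=\sum_{k=0}^{n-1}b(k).
\]
Then $\sqrt n\le q_n\le n$, and the minimality of $q_n$ gives
\begin{equation}\label{qn}
nB_n\le q_n^2\le4nB_n .
\end{equation}
Set
\[
\psi_n=\frac{B_n\Phi(B_n)}n,\qquad
\Phi(y)=\begin{cases}y^{1/(2\gamma)}&\text{if }\delta=0,\\(\ln(2+y))^{1/\delta}&\text{if }\delta>0.\end{cases}
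\]

\begin{thm}\label{tup}
Assume \eqref{noise}, and let $g\in\LL_2(\mathbb R)$ with $\|g\|\le R$. Then
\begin{equation}\label{main}
\E\|\tilde g-g\|^2\le(1+10\kappa)\inf_{0<m\le m_n}\big[\|g-g_m\|^2+\pen(m)\big]+C\rho_n
\end{equation}
in each of the following cases.
\begin{enumerate}
\item $\alpha(k)\le Kb(k)$ for all $k\ge1$, and $\rho_n=(R^2\wedge\psi_n)+(R^2\wedge m_n)\,b(N)$.
\item $\tau(k)\le Kb(k)$ for all $k\ge1$, and $\rho_n=\Sigma_n^p/n+n\,(m_nb(N))^2$.
\item $g$ is bounded, $\tau(k)\le K(1+k)^{-a}$ for all $k\ge1$, where $a>0$ and $a\ne1$ if $\delta>0$, and $\rho_n=1/n+R^2\wedge(m_nn^{-a})$.
\end{enumerate}
The constant $C$ depends only on $\fe,\kappa,A,K$, and in case (3) also on $a$ and an upper bound for $\|g\|_\infty$.
\end{thm}

With a fixed finite $R$, case (1) gives $\rho_n=O(1/n)$ whenever $\sum b(k)<\infty$. If no bound on $\|g\|$ is known, the choice $R^2=\ln n$ gives the same conclusion for large $n$ whenever $\alpha(k)=O(k^{-a})$ with $a>1$. For any $R$, including $R=\infty$, cases (1) and (2) give $\rho_n=O(1/n)$ if
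\begin{equation}\label{taucond}
\sum_kb(k)<\infty\qquad\text{and}\qquad m_nb(n)=O(1/n).
\end{equation}
Each set of assumptions in \cite[Theorem 4.1]{CDT} implies \eqref{taucond}.

\subsection{Optimality of the conditions}
Fix $R\in[1,\infty)$, $K>0$ and the law of the noise. We consider four classes of laws satisfying \eqref{model}:
\begin{itemize}
\item $\cP_\alpha(b)$: $\|g\|\le R$ and $\alpha(k)\le Kb(k)$ for all $k\ge1$;
\item $\cP_\beta(b)$: $\|g\|\le R$ and $\beta(k)\le Kb(k)$ for all $k\ge1$;
\item $\cP_\tau(b)$: $\|g\|_\infty\le R^2$ and $\tau(k)\le Kb(k)$ for all $k\ge1$;
\item $\cP_1$: $\|g\|\le R$ and $\sum_{k\ge1}\beta_1(k)\le K$.
\end{itemize}
Fix a leading constant $\Lambda\ge1+10\kappa$, which may be arbitrarily large. The best remainder on a class $\cP$ is
\[
\rho_n(\cP)=\frac1n+\inf_{\hat g}\sup_{\cP}\big(\E\|\hat g-g\|^2-\Lambda\On(g)\big)_+,
\]
where the infimum is over all estimators, including those that use $b$.

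\begin{thm}\label{tlow}
Assume \eqref{noise}.
\begin{enumerate}
\item For $\cP=\cP_\alpha(b)$ or $\cP_\beta(b)$, one has $\rho_n(\cP)=O(1/n)$ if and only if $\sum b(k)<\infty$. For $\cP=\cP_\tau(b)$, this holds if and only if \eqref{taucond} holds.
\item Let $b(k)=(1+k)^{-a}$ with $a>0$. Then
\[
\rho_n(\cP_\alpha(b))\asymp\rho_n(\cP_\beta(b))\asymp(1\wedge\psi_n)+n^{-a}.
\]
If $\delta=0$ or $a\ne1$, then $\rho_n(\cP_\tau(b))\asymp1/n+1\wedge(m_nn^{-a})$.
\item $\rho_n(\cP_1)\asymp m_n/n$.
\end{enumerate}
All the upper bounds are attained by $\tilde g$.
\end{thm}

For $b(k)=(1+k)^{-a}$, the order of $B_n$ is $1$ if $a>1$, $\ln n$ if $a=1$, and $n^{(1-a)/(1+a)}$ if $a<1$. This leads to Table \ref{tab}.

\begin{table}[ht]
\caption{Best remainder under strong mixing or $\beta$-mixing at rate $k^{-a}$.}\label{tab}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}\hline
&$\delta=0$&$\delta>0$\\\hline
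$a>1$&$1/n$&$1/n$\\
$a=1$&$(\ln n)^{1+1/(2\gamma)}/n$&$(\ln n)(\ln\ln n)^{1/\delta}/n$\\
$a<1$&$n^{-a}$ \ if $a\ge1/(2\gamma)$&$n^{-a}$\\
&$n^{-\frac{((4\gamma+1)a-1)_+}{2\gamma(1+a)}}$ \ if $a<1/(2\gamma)$&\\\hline
\end{tabular}
\end{table}

Summability of the pairwise coefficients is enough for the non-adaptive bound \cite[Corollary 4.1]{CDT}. Part (3) shows that it is not enough for \eqref{old}.

Two points are not settled here. For $\tau$-dependence with $a=1$ and $\delta>0$, our bounds determine the remainder only up to a power of $\ln n$. Also, the lower bounds concern the dependence, and we make no optimality claim for the factor $\Gamma(m)$ when $\delta\ge1/2$.

\subsection{Rates of convergence and ARCH processes}
For a given smoothness, the rates of the i.i.d.\ case (see \cite{CRT}) persist under non-summable mixing, down to an explicit threshold.

\begin{cor}\label{csob}
Let $b(k)=(1+k)^{-a}$ and $s>0$. Restrict the classes above to densities such that $\int|g^*(x)|^2(1+x^2)^sdx\le C_s$.
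\begin{enumerate}
\item Let $\delta=0$. The risk of $\tilde g$ is $O(n^{-2s/(2s+2\gamma+1)})$ uniformly on $\cP_\alpha(b)$ if
\begin{equation}\label{astar}
a\ge\max\Big\{\frac{2s}{2s+2\gamma+1},\ \frac{2s+1}{2s+4\gamma+1}\Big\}.
\end{equation}
If \eqref{astar} fails and $C_s$ is large enough, no estimator attains this rate on $\cP_\beta(b)$, even when $a$ and $s$ are known.
\item Let $\delta>0$. For every $a>0$, the risk of $\tilde g$ is $O((\ln n)^{-2s/\delta})$ uniformly on $\cP_\alpha(b)\cup\cP_\tau(b)$.
\end{enumerate}
\end{cor}

\begin{cor}\label{carch}
Consider Model \eqref{arch} with $g\in\LL_2(\mathbb R)$, and take $R=\infty$.
\begin{enumerate}
\item Let $w_j=O(j^{-1-a})$, with $a>1$ if $\delta>0$ and $a\ge1+1/(2\gamma+1)$ if $\delta=0$. Then \eqref{main} holds with $\rho_n=1/n$.
\item Let $\delta\ge1$, and let $\eta_0$ have a moment of order larger than $2$. Then $\E\|\tilde g-g\|^2\le(1+10\kappa)\On(g)$ for all large $n$, whatever the decay of the $w_j$.
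\end{enumerate}
\end{cor}

Part (2) applies to Gaussian noise and to Student noise with finite variance.

\section{Proofs}\label{sproofs}

The positive constants $c,C$ may change from line to line and never depend on $n$. The technical lemmas are in Section \ref{stech}.

\subsection{Proof of Proposition \ref{pgen}}
Let $\zeta_{j,t}$ be the function with Fourier transform
\[
e^{ixX_t}\big(e^{ix\varepsilon_t}/\fe^*(x)-1\big)\ind_{\mathcal B_j}(x).
\]
For $0\le\ell\le L$ we have
\[
\hat h_j^\ell=h_j+M_j^\ell+D_j^\ell,\qquad M_j^\ell=\frac1{|I_\ell|}\sum_{t\in I_\ell}\zeta_{j,t},\qquad D_j^\ell=\Pi_j(\nu_\ell-g).
\]
With $u_j=h_j/\|h_j\|$ (and $u_j=0$ if $h_j=0$), put
\begin{equation}\label{G}
G_j^\ell=\Big|\|M_j^\ell\|^2-\frac{d_j'}{|I_\ell|}\Big|+\langle u_j,M_j^\ell\rangle^2,\qquad o_j=\|h_j\|^2\wedge\lambda_j .
\end{equation}

\medskip\noindent{\bf A deterministic bound on one block.}
We drop the index $j$. Let $e_\ell=G^\ell+\|D^\ell\|^2$ and $e=\med_\ell e_\ell$. At least $2r$ indices $\ell\ge1$ satisfy $e_\ell\le e$. Since $d'/N\le2L\lambda$, for these indices $\|\hat h^\ell-h\|^2\le z^2:=4L\lambda+2e$, and
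\[
\big|\|\hat h^\ell\|^2-d'/N-\|h\|^2\big|\le4\|h\|\sqrt e+e+2\sqrt{e(2L\lambda+e)}.
\]
These indices form a majority. Hence, with $C_1=C_1(\kappa,L)$,
\begin{equation}\label{shat}
\big|\hat s-\|h\|^2\big|\le\frac\kappa2(\|h\|^2+\lambda)+C_1e .
\end{equation}
Each of these $\hat h^\ell$ has median distance at most $2z$ to $\hat h^1,\dots,\hat h^L$, and so does $\bar h$. Two majorities intersect, so $\|\bar h-h\|\le3z$. Choose $c_1=c_1(\kappa,L)\in(0,1)$ such that
\[
C_1c_1\le\kappa/2\qquad\text{and}\qquad\big(\sqrt{1+\kappa+c_1}+\sqrt{c_1}\big)^2\le1+2\kappa .
\]

Suppose first that $e>c_1\lambda$. Then $\|\check h-h\|^2\le(7\sqrt{L\lambda}+3z)^2\le Ce$. If $\hat s\le\lambda$, then \eqref{shat} gives $\|h\|^2\le Ce$. Whatever the value of $\hat s$, we get $\|\tilde h-h\|^2\le C(e-c_1\lambda/2)$.

Suppose now that $e\le c_1\lambda$. Then $3z\le7\sqrt{L\lambda}$, so $h$ lies in the ball that defines $\check h$. Therefore
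\[
\|\check h-h\|\le\|\hat h^0-h\|\wedge14\sqrt{L\lambda}.
\]
If $\hat s\le\lambda$, then \eqref{shat} gives $\|h\|^2\le\frac{1+\kappa}{1-\kappa}\,o$. If $\hat s>\lambda$, it gives $\lambda\le\frac{1+\kappa}{1-\kappa}\,o$. Moreover $d'/|I_0|\le(1+\kappa)\lambda$, so $e_0\le c_1\lambda$ implies $\|\hat h^0-h\|^2\le(1+2\kappa)\lambda$.

In all cases, with $C_2=C_2(L)$,
\begin{equation}\label{block}
\|\tilde h-h\|^2\le\big(1+5\kappa+C_2\ind_{\{e_0>c_1\lambda\}}\big)o+C(e-c_1\lambda/2)_+ .
\end{equation}
Among the $2r$ indices with the largest values of $\|D^\ell\|$, there are $r$ of the same parity. Thus
\begin{equation}\label{split}
(e-c_1\lambda/2)_+\le\sum_{\ell=1}^L(G^\ell-c_1\lambda/4)_++\sum_{\cI}\min_{\ell\in\cI}(\|D^\ell\|^2-c_1\lambda/4)_+ .
\end{equation}

\medskip\noindent{\bf Summation over the blocks.}
Choose $c_*$ such that $C_2Lc_*\le\kappa$ and $c_*\Delta(\omega_j)/n\le c_1\lambda_j/4$ for all $j$. Then
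\begin{equation}\label{toV}
\sum_j(\|D_j^\ell\|^2-c_1\lambda_j/4)_+\le V_\ell .
\end{equation}
Indeed, if $j$ is the last index with a nonzero term, the sum is at most $Q_\ell(\omega_j)$, and $Q_\ell(\omega_j)\ge c_*\Delta(\omega_j)/n$. The last terms of \eqref{split} therefore add up to at most $\sum_{\cI}\min_{\ell\in\cI}V_\ell$. By Lemma \ref{lmart}, the first terms have total expectation at most $C/n$.

We turn to the indicator in \eqref{block}. Lemma \ref{lmart} and Markov's inequality give $\sum_jo_j\PP(G_j^0>c_1\lambda_j/2)\le C/n$. Next, $D_j^0$ is the average of $D_j^1,\dots,D_j^L$. By \eqref{toV} and stationarity,
\[
\PP(\|D_j^0\|^2>c_1\lambda_j/2)\le L\,\PP(V_1>c_1\lambda_j/4).
\]
This is at most $\kappa/C_2$ if $c_1\lambda_j/4\ge x$. Since $\sum_{i\le j}\lambda_i\le C\lambda_j$, the sum of the $o_j$ over the other indices is at most $C(R^2\wedge x)$.

If $\omega_{i-1}<m\le\omega_i$, then $\sum_{j\le i}\lambda_j\le(1+\kappa)\pen(m)+C/n$. Consequently
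\[
\sum_jo_j+\|g-g_{m_n}\|^2\le(1+\kappa)\On(g)+C/n .
\]
The final projection does not increase the loss, and makes it at most $4R^2$. So each $\min_{\ell\in\cI}V_\ell$ may be truncated at $R^2$, at the price of a constant factor. Since $(1+6\kappa)(1+\kappa)\le1+8\kappa$, we obtain \eqref{gen}. For \eqref{crude}, use $V_\ell\le Q_\ell(m_n)$ and take $x=\E Q_1(m_n)/c_*$. \qed

\subsection{Proof of Theorem \ref{tup}}
For a given $m$, let $\xi_t$ have Fourier transform $(e^{ixX_t}-g^*(x))\ind_{\{|x|\le\pi m\}}$. Then $\E\xi_t=0$, $\|\xi_t\|\le2\sqrt m$ and $Q_1(m)=\|N^{-1}\sum_{t=1}^N\xi_t\|^2$.

\medskip\noindent{\bf Proof in the strongly mixing case.}
Let $q=q_n$ and $\chi_t=\E(\xi_t|\F_{t-q})$. Applying \eqref{cov} to $\chi_t/\|\chi_t\|$ and $\xi_t$ gives $\E\|\chi_t\|\le C\sqrt m\,b(q)$. The variables $\xi_s-\chi_s$ and $\xi_t-\chi_t$ are orthogonal if $t-s\ge q$. If $0\le t-s<q$, then \eqref{cov} gives
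\[
|\E\langle\xi_s-\chi_s,\xi_t-\chi_t\rangle|\le Cm\,b(t-s)+4\sqrt m\,\E\|\chi_t\|\le Cm\,b(t-s).
\]
By \eqref{qn}, $b(q)\le B_n/q\le\sqrt{B_n/n}$. Hence, for every $m$,
\begin{equation}\label{first}
\E\sqrt{Q_1(m)}\le C\sqrt{mB_n/N}+C\sqrt m\,b(q)\le C\sqrt{mB_n/n}.
\end{equation}

Put $m(y)=\Delta^{-1}(ny/c_*)$. By \eqref{Dinv}, $m(\psi_n)\le C\Phi(B_n)$ and $m(y)\le C(y/\psi_n)^{1/2}m(\psi_n)$ for $y\ge\psi_n$. Then \eqref{first} and Markov's inequality give
\[
\PP\big(Q_1(m(2y))>y\big)\le C(\psi_n/y)^{1/4},\qquad y\ge\psi_n .
\]
If $V_1>x$, there is $m$ with $Q_1(m)>x$ and $Q_1(m)\ge c_*\Delta(m)/n$. For the least $i\ge0$ such that $m\le m(2^{i+1}x)$, we have $Q_1(m(2^{i+1}x))\ge Q_1(m)>2^ix$. Summing over $i$,
\[
\PP(V_1>x)\le C(\psi_n/x)^{1/4},\qquad x\ge\psi_n .
\]
So we may take $x=C\psi_n$ in \eqref{gen}.

The sets $I_\ell$, $\ell\in\cI$, are at distance more than $N$ from one another. By the definition of $\alpha$,
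\[
\PP\Big(\min_{\ell\in\cI}V_\ell>y\Big)\le\PP(V_1>y)^r+(r-1)Kb(N).
\]
Since $V_\ell\le4m_n$, it suffices to integrate over $0<y<R^2\wedge4m_n$. As $r>4$, the result is at most $C(R^2\wedge\psi_n)+C(R^2\wedge m_n)b(N)$. This proves (1).

\medskip\noindent{\bf Proof in the $\tau$-dependent case.}
We use the norm
\[
\|\nu\|_{-1}^2=\frac1{2\pi}\int\frac{|\nu^*(x)|^2}{1+x^2}\,dx .
\]
For a finite signed measure, $\|\nu\|_{-1}^2=\frac12\iint e^{-|u-v|}\nu(du)\nu(dv)$. The kernel is Lipschitz, so
\begin{equation}\label{Hm}
\E\|\nu_1-g\|_{-1}^2=\frac1{2N^2}\sum_{s,t=1}^N\E\Big[e^{-|X_s-X_t|}-\int e^{-|X_s-v|}g(v)\,dv\Big]\le\frac{C\Sigma_n}n .
\end{equation}

By \eqref{Dorder}, $(1+m^2)^{p/(p-1)}\le C\Delta(m)$ for $m\ge\omega_1$. Thus $c_*\Delta(m)/n\le2(1+m^2)y$ implies $1+m^2\le C(ny)^{p-1}$. For $y,z\ge0$, according to whether $Q_\ell(m)\le2z$ or not, we deduce that
\begin{equation}\label{young}
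Q_\ell(m)\le(1+m^2)y+z\ \text{ for all }m\le m_n\quad\Longrightarrow\quad V_\ell\le C\frac{(ny)^p}n+2z .
\end{equation}
Since $Q_1(m)\le(1+\pi^2m^2)\|\nu_1-g\|_{-1}^2$, it follows from \eqref{Hm} and \eqref{young} that we may take $x=C\Sigma_n^p/n$ in \eqref{gen}.

Fix $\cI$, and apply \eqref{coupling} successively to the vectors $(X_t)_{t\in I_\ell}$, $\ell\in\cI$. At each step, $\mathcal M$ is generated by the $X_t$ up to the end of the preceding vector and by the auxiliary variables already used. We obtain independent copies $\nu_\ell^\star$ of the $\nu_\ell$ with $\E W_1(\nu_\ell,\nu_\ell^\star)\le Kb(N)$. Let $T_\ell=n\|\nu_\ell^\star-g\|_{-1}^2$. By \eqref{Hm}, $\PP(\min_{\cI}T_\ell>y)\le(C\Sigma_n/y)^r$. Since $r>p$, this gives $\E\min_{\cI}T_\ell^p\le C\Sigma_n^p$.

Let $h\in\LL_2$ be real and bounded, with $|h^*|\le1$ and $n\|g-h\|_{-1}^2\le1$. By Lemma \ref{ltrans}, for $m\le m_n$,
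\[
Q_\ell(m)\le C(1+m^2)\frac{T_\ell+1}n+C(1+\|h\|_\infty)\,m_nW_1(\nu_\ell,\nu_\ell^\star).
\]
Together with \eqref{young}, this yields
\begin{equation}\label{taukey}
\E\min_{\ell\in\cI}V_\ell\le C\frac{\Sigma_n^p}n+C(1+\|h\|_\infty)\,m_nb(N).
\end{equation}

For (2), choose $m$ with $\|g-g_m\|^2+\pen(m)\le2\On(g)$. Take $h=g_{m'}$, where $m'=m+\sqrt{n\On(g)}$. Then
\[
\|g-h\|_{-1}^2\le\frac{2\On(g)}{(\pi m')^2}\le\frac1n,\qquad\|h\|_\infty\le m'\le C\big(1+\sqrt{n\On(g)}\big),
\]
because $m^2\le C(1+\Delta(m))$. After multiplication by the constant in \eqref{gen}, the last term of \eqref{taukey} is at most $\kappa\On(g)+C/n+Cn(m_nb(N))^2$. This proves (2).

For (3), let $b(k)=(1+k)^{-a}$. If $a>1$, or if $a=1$ and $\delta=0$, then $\Sigma_n^p/n\le C(1/n+m_nn^{-a})$. We conclude by \eqref{taukey} with $h=g$.

Let $a<1$. Apply Lemma \ref{ltrans} to the conditional law of $X_t$, with $\nu'=h=g$. This gives $\E\|\E(\xi_t|\F_{t-k})\|^2\le Cm\,b(k)$ for $k\ge1$, and the same bound is obvious for $k=0$. Put $\xi_{t,i}=\E(\xi_t|\F_{t+1-2^i})$, and let $i_0$ be the least integer with $2^{i_0}\ge N$. Then
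\[
\xi_t=\sum_{i=0}^{i_0-1}(\xi_{t,i}-\xi_{t,i+1})+\xi_{t,i_0}.
\]
For fixed $i$, the differences at times $s$ and $t$ are orthogonal if $|t-s|\ge2^i$. Therefore
\[
\sqrt{\E Q_1(m)}\le C\sum_{i=0}^{i_0}\sqrt{m2^{i(1-a)}/N}\le C\sqrt{mn^{-a}},
\]
and \eqref{crude} completes the proof. \qed

\subsection{Proof of Theorem \ref{tlow}}
The upper bounds in (1) and (2) follow from Theorem \ref{tup}. The one in (3) follows from \eqref{crude}, since $|\E\langle\xi_0,\xi_k\rangle|\le Cm\beta_1(k)$.

For the lower bounds, $n$ is large and $(X_t)$ is independent of the noise. It is then enough to compare the laws of $(X_1,\dots,X_n)$. Let $g_0$ be the density proportional to $(\sin(x/4)/x)^4$. Its Fourier transform vanishes outside $[-1,1]$, so $\|g_0\|^2\le\|g_0\|_\infty\le1/\pi$. For $\omega\ge2$, put $\varphi_\omega(x)=\omega g_0(\omega x)$. Then
\[
\|\varphi_\omega\|=\sqrt\omega\,\|g_0\|,\qquad\|\varphi_\omega-g_0\|^2\ge c\,\omega .
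\]
Any mixture $g$ of $g_0$ and $\varphi_\omega$ satisfies $\On(g)\le\pen(\omega)$ if $\omega\le m_n$.

\medskip\noindent{\bf A family of processes.}
We use a covering of $\mathbb Z$ by Poisson intervals, as in the infinite server queue. Let $z_T\ge0$, $T\ge1$, satisfy $\sum_Tz_T\le1$. Independently for all $s\in\mathbb Z$ and $T\ge1$, take a Poisson number, of mean $z_T/T$, of copies of $\{s,\dots,s+T-1\}$. Give the copies i.i.d.\ uniform priorities and, independently, i.i.d.\ marks that are probability densities.

The density in force at time $t$ is the mark of the interval of highest priority covering $t$. It is $g_0$ if $t$ is not covered, an event of probability $\exp(-\sum z_T)$. Obtain $X_t$ by applying the quantile function of this density to an independent uniform variable. The process $(X_t)$ is stationary.

Replace the intervals starting at times $s\le0$ by an independent copy of this family. From time $k\ge1$ on, we get a copy of the process that is independent of $(X_t)_{t\le0}$. It differs from the original only if one of the removed or added intervals covers $k$. That event has probability at most $2\sum_T(T-k)_+z_T/T$. Hence
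\begin{equation}\label{cover}
\beta(k)\le2\sum_{T>k}z_T,\qquad\tau(k)\le4W\sum_{T>k}z_T,
\end{equation}
where $W$ bounds the distance $W_1$ between any mark and $g_0$.

\medskip\noindent{\bf First bound: one long interval.}
Take $z_{2n}=z\le1$, and $z_T=0$ otherwise. The mean number of intervals meeting $\{1,\dots,n\}$ is at most $3/2$, and the mean number covering it is at least $z/2$. So, with probability at least $ze^{-3/2}/2\ge z/10$, exactly one interval meets this set and it covers it. On this event and given the mark $h$, the variables $X_1,\dots,X_n$ are i.i.d.\ with density $h$.

Suppose that the process belongs to $\cP$ and that its density $g$ satisfies $\On(g)\le C/n$. Suppose also that, for a constant $c_2>0$ and every mark $h$, the i.i.d.\ law with density $h$ belongs to $\cP$ and
\[
\|h-g\|^2\ge4c_2,\qquad\Lambda\On(h)\le c_2 .
\]
Let $\hat g$ be an estimator and let $\rho=\sup_{\cP}(\E\|\hat g-g\|^2-\Lambda\On(g))_+$. From $\|\hat g-g\|^2\ge\frac12\|h-g\|^2-\|\hat g-h\|^2$ we get $\rho+C/n\ge(z/10)(c_2-\rho)$. Therefore
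\begin{equation}\label{long}
\rho_n(\cP)\ge cz .
\end{equation}

Take first the deterministic mark $\varphi_2$ and $z=c\,b(2n)$ with $c$ small. By \eqref{cover} and \eqref{long},
\begin{equation}\label{lowb}
\rho_n(\cP_\beta(b))\ge c\,b(2n).
\end{equation}

Next let $\omega=c_0m_n$, and take the random marks
\[
h(x)=g_0(x)\big(1+\cos(\Omega x+\Theta)\big),\qquad\Omega=\omega(2+U+U'),
\]
where $U$, $U'$ and $\Theta/(2\pi)$ are independent and uniform on $[0,1]$. These are densities bounded by $1$. Their mean is $g_0$, so $g=g_0$, and $\|h-g_0\|^2=\|g_0\|^2/2$. Also $\On(h)\le\pen(2\omega)$, which by \eqref{Dorder} is as small as we wish when $c_0$ is small and $n$ is large.

For a $1$-Lipschitz function $f$ with $f(0)=0$, an integration by parts gives
\[
\Big|\int f\,(h-g_0)\Big|\le\frac1\Omega\int\big(g_0(x)+|xg_0'(x)|\big)dx\le\frac C\omega .
\]
So we may take $W=C/\omega$ and $z=1\wedge(c\,\omega\,b(2n))$. This yields
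\begin{equation}\label{lowtau}
\rho_n(\cP_\tau(b))\ge c\,\big(1\wedge(m_nb(2n))\big).
\end{equation}

Keep the same marks, and condition on the intervals and their priorities. The pair $(X_0,X_k)$ has density $g_0(x)g_0(y)$ unless the same interval is in force at both times. In that case its density differs from the product by
\[
\tfrac12g_0(x)g_0(y)\,\big|\E\cos(\Omega(x-y))\big|\le Cg_0(x)\big(1\wedge(\omega|x-y|)^{-2}\big),
\]
whose integral is at most $C/\omega$. Thus $\beta_1(k)\le Cz\,\omega^{-1}\ind_{\{k<2n\}}$. Taking $z=c\,\omega/n$ in \eqref{long} proves (3).

\medskip\noindent{\bf Second bound: a change of intensity.}
Let $b'\le b$ be nonnegative and nonincreasing, and let $q=q_n$. With the deterministic mark $\varphi_\omega$, compare the intensities
\[
z_T=b'(T-1)-b'(T),\qquad z_T'=z_T(1-\theta_T),\qquad\theta_T=1\wedge(T/q).
\]
For both, the sums in \eqref{cover} are at most $b'(k)$. By \eqref{qn},
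\[
\bar z:=\sum_Tz_T\theta_T=\frac1q\sum_{k=0}^{q-1}b'(k)\le\frac qn\le1 .
\]
The two marginal densities are mixtures of $g_0$ and $\varphi_\omega$. The weights of $\varphi_\omega$ are at most $b'(0)$, and they differ by at least $e^{-1}\bar z$.

There are $n+T-1$ positions at which an interval of length $T$ meets $\{1,\dots,n\}$. The Hellinger affinity between the two laws of the corresponding Poisson counts is $e^{-H/2}$, where
\[
H=\sum_T\frac{n+T-1}T\big(\sqrt{z_T}-\sqrt{z_T'}\big)^2\le\sum_T\Big(\frac nT+1\Big)z_T\theta_T^2\le\Big(\frac nq+1\Big)\bar z\le2 .
\]
By Le Cam's two point inequality, every estimator satisfies, under one of the two laws,
\begin{equation}\label{two}
\E\|\hat g-g\|^2\ge c\,\omega\bar z^2 .
\end{equation}

Take $\omega=2$ and $b'=cb$ with $c$ small. Both laws belong to $\cP_\beta(b)\cap\cP_\tau(b)$, and $\On(g)\le C/n$. By \eqref{qn}, $\bar z^2\ge cB_n/n$. If $\sum b(k)=\infty$, then $B_n\to\infty$, and the remainder is not $O(1/n)$. Together with \eqref{lowtau} and the monotonicity of $b$, this proves (1).

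In view of \eqref{lowb} and \eqref{lowtau}, for (2) it remains to show that $\rho_n(\cP_\beta(b))\ge c(1\wedge\psi_n)$ when $a\le1$. For $c_0\in(0,1)$, take
\[
\omega=c_0\big(\Phi(B_n)\wedge(n/B_n)\big),\qquad b'=\tfrac12(K\wedge1)\,(b\wedge\omega^{-1/2}).
\]
Then $\omega\to\infty$ and $\|g\|\le\frac32\|g_0\|\le1$, so both laws belong to $\cP_\beta(b)$.

If $a<1$, then $\omega^{-1/2}\ge\sqrt{B_n/n}\asymp b(q)$. If $a=1$, then $\omega$ is at most a power of $\ln n$, so $\sum_{k<q}b'(k)\asymp\ln n\asymp B_n$. In both cases $\bar z^2\ge cB_n/n$, with $c$ independent of $c_0$. The right side of \eqref{two} is thus at least $c\,\omega B_n/n=c\,c_0(1\wedge\psi_n)$.

On the other hand, by \eqref{Dorder}, $\pen(\omega)\le Cc_0^{2\gamma}\omega B_n/n$ if $\delta=0$, and $\pen(\omega)=o(B_n/n)$ if $\delta>0$ and $c_0$ is small. For small $c_0$ we therefore have $\omega\le m_n$, and $\Lambda\On(g)$ is at most half of the lower bound. This proves (2). \qed

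\subsection{Proofs of Corollaries \ref{csob} and \ref{carch}}
On the Sobolev ball, $\|g-g_m\|^2\le Cm^{-2s}$. Take $m\asymp n^{1/(2s+2\gamma+1)}$ if $\delta=0$, and $m=m_n/2$ if $\delta>0$. Then $\On(g)$ is at most of the stated order. Since the classes increase as $a$ decreases, we may assume that $a<1$. If $\delta>0$, the remainders decay polynomially. If $\delta=0$, then $n^{-a}+\psi_n=O(n^{-2s/(2s+2\gamma+1)})$ exactly when
\[
a\ge\frac{2s}{2s+2\gamma+1}\qquad\text{and}\qquad\frac{1-a}{1+a}\le\frac{2\gamma}{2s+2\gamma+1}.
\]
This is \eqref{astar}.

Conversely, the two laws used for \eqref{lowb} show that the minimax risk is at least $cn^{-a}$. Next apply \eqref{two} with
\[
\omega=(n/B_n)^{1/(2s+1)},\qquad b'=\tfrac12(K\wedge1)\big(b\wedge\sqrt{B_n/n}\big).
\]
As before, $\|g\|\le1$ and $\bar z^2\ge cB_n/n$. The Sobolev norms are bounded because $b'(0)^2\omega^{2s+1}\le1$. So the minimax risk is also at least $cn^{-4sa/((2s+1)(1+a))}$. If \eqref{astar} fails, one of these two bounds is of larger order than $n^{-2s/(2s+2\gamma+1)}$. This proves Corollary \ref{csob}.

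Corollary \ref{carch}(1) follows from Proposition \ref{parch}(1) and \eqref{taucond}. For part (2), $m_n=O(\ln n)$ because $\delta\ge1$. Proposition \ref{parch}(2) then gives $\E Q_1(m_n)=O(n^{-c})$.

The density $g$ vanishes on $(-\infty,\ln w_0)$. By the Paley--Wiener theorem \cite[Theorem XII]{PW}, a nonzero function of $\LL_2$ that vanishes on a half-line satisfies $\int|\ln|g^*(x)||\,(1+x^2)^{-1}dx<\infty$. By Jensen's inequality, as $y\to\infty$,
\[
\frac1y\int_y^{2y}|g^*|^2\ge\exp\Big(-\frac2y\int_y^{2y}\big|\ln|g^*|\big|\Big)=e^{-o(y)} .
\]
With $y=\pi m_n$ we get $\On(g)\ge\|g-g_{m_n}\|^2\ge n^{-o(1)}$. The remainder in \eqref{crude} is therefore $o(\On(g))$. \qed

\subsection{Technical lemmas}\label{stech}

\begin{lem}\label{lmart}
Let $c_1=c_1(\kappa,L)$ be as in the proof of Proposition \ref{pgen}. There is $A_0=A_0(\kappa,\fe)$ such that, for $A\ge A_0$ and $0\le\ell\le L$, the variables \eqref{G} satisfy
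\[
\sum_{j=1}^J\E(G_j^\ell-c_1\lambda_j/4)_+\le\frac Cn .
\]
\end{lem}

\begin{proof}
Let $\mathcal G_t=\sigma((\sigma_i,\eta_{i-1}),\,0\le i\le t+1)$. Then $X_t$ is $\mathcal G_{t-1}$-measurable and $\varepsilon_t$ is independent of $\mathcal G_{t-1}$. So $(\zeta_{j,t})_t$ is a martingale difference sequence, with
\[
\|\zeta_{j,t}\|^2\le4d_j,\qquad\E(\|\zeta_{j,t}\|^2|\mathcal G_{t-1})=d_j' .
\]
For a real function $u$, we bound the conditional variance by the uncentered second moment:
\begin{align*}
\E(\langle u,\zeta_{j,t}\rangle^2|\mathcal G_{t-1})&\le\frac1{4\pi^2}\iint_{\mathcal B_j^2}\Big|\frac{u^*(x)u^*(y)}{\fe^*(x)\fe^*(y)}\Big|\,|\fe^*(x-y)|\,dx\,dy\\
&\le\|u\|^2\,\sup_{\mathcal B_j}|\fe^*|^{-2}\int_{-2\pi\omega_j}^{2\pi\omega_j}|\fe^*| .
\end{align*}
The last integral is bounded if $\delta>0$. If $\delta=0$ it is $O(\sqrt{\omega_j})$, since $\fe^*\in\LL_2$. The conditional variance is also at most $d_j\|u\|^2$. By \eqref{Dorder}, it is thus at most $v_j\|u\|^2$, where $v_j\le d_j$ and
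\begin{equation}\label{vj}
v_j\le Cd_j\omega_j^{-1/2}\ \text{ if }\delta=0,\qquad v_j\le Cd_j\omega_j^{-(1-\delta)_+}\ \text{ if }\delta>0 .
\end{equation}

We use Freedman's inequality \cite{Fr}. If a real martingale starts at $0$, has increments bounded by $B$ and has conditional variances summing to at most $V$, then its final value exceeds $y$ in absolute value with probability at most $2\exp(-y^2/(2V+2By))$.

Drop the index $j$, and let $n'=|I_\ell|\asymp n$. Let $x\ge c_1d/(8n)$ and $y=n'^2x$, so that $n'd\le Cy$. Renumber the $\zeta_t$, $t\in I_\ell$, from $1$ to $n'$, and let $S_i$ be their partial sums. Then $\|S_i\|^2-id'$ is a martingale with increments
\[
2\langle S_{i-1},\zeta_i\rangle+\|\zeta_i\|^2-d' .
\]
Stop it when its absolute value first exceeds $y$. Up to that time, $\|S_{i-1}\|^2\le n'd+y\le Cy$. The stopped martingale therefore has increments bounded by $C\sqrt{yd}$. Its conditional variances sum to at most
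\[
Cn'(vy+d^2)\le Cy\big(n'v+\sqrt{yd}\big).
\]
Apply Freedman's inequality to it at level $y$, and to $\langle u_j,S_i\rangle$ at level $\sqrt y$. We obtain
\[
\PP(G^\ell>2x)\le4\exp\Big(-\frac{cy}{n'v+\sqrt{yd}}\Big)\le4e^{-cnx/v}+4e^{-cn\sqrt{x/d}} .
\]
Integrating over $x\ge c_1\lambda_j/8$ gives
\[
\E(G_j^\ell-c_1\lambda_j/4)_+\le C\frac{d_j}ne^{-cn\lambda_j/v_j}+C\frac{d_j}{n^2},
\]
where $c$ does not depend on $A$. Since $\sum d_j=n$, the last terms add up to $C/n$.

If $\delta<1/2$, then by \eqref{vj} and \eqref{Dorder} the ratio $n\lambda_j/v_j=d_j/v_j$ grows faster than $\ln\Delta(\omega_j)$. If $\delta\ge1/2$, then $1+\omega_{j-1}\asymp\omega_j$ gives $n\lambda_j/v_j\ge cA\omega_j^\delta$, while $\ln\Delta(\omega_j)\le C\omega_j^\delta$. In both cases, for $A\ge A_0$,
\[
d_je^{-cn\lambda_j/v_j}\le C/\Delta(\omega_j)\le C(1+\kappa)^{1-j},
\]
which is summable.
\end{proof}

The next lemma uses the positivity of $\nu$ to bound a squared norm by the first power of $mW_1$. This is what gives the exact condition \eqref{taucond}.

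\begin{lem}\label{ltrans}
Let $\nu,\nu'$ be probability measures with a first moment. Let $h\in\LL_2$ be real and bounded, with $|h^*|\le1$. There is an absolute constant $C$ such that, for all $m>0$,
\[
\|P_m(\nu-h)\|^2\le C(1+m^2)\|\nu'-h\|_{-1}^2+C(1+\|h\|_\infty)\,m\,W_1(\nu,\nu').
\]
\end{lem}

\begin{proof}
Let $h_0=P_1(\nu'-h)$, so that $\|h_0\|_\infty\le2$. The Fourier transform of $\nu'-h-h_0$ vanishes on $[-\pi,\pi]$. This distribution therefore has a real primitive $F_1\in\LL_2$, and
\[
\|h_0\|+\|F_1\|\le C\|\nu'-h\|_{-1}.
\]
Let $F_2$ be the difference of the distribution functions of $\nu$ and $\nu'$. Then $|F_2|\le1$ and $\int|F_2|=W_1(\nu,\nu')$. The function $F=F_1+F_2$ belongs to $\LL_2$, and
\[
F'=\nu-h-h_0\ge-M,\qquad M=\|h\|_\infty+2 .
\]
With $\theta=M/m$, it follows that $F(x+1/m)-F(x)\ge-\theta$ almost everywhere.

Put $\phi(u)=u^2\wedge\theta|u|$. Since $\sqrt\phi$ is subadditive, $\phi(u+v)\le2\phi(u)+2\phi(v)$. We claim that, whenever $v-u\ge-\theta$,
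\[
(v-u)^2\le2(v|v|-u|u|)+3\phi(|u|+|v|).
\]
If $v\ge u$, the first term on the right is enough. If $v<u$, then $(v-u)^2$ and $u|u|-v|v|$ are both at most $|u-v|(|u|+|v|)\le\phi(|u|+|v|)$. This proves the claim.

Take $u=F(x)$ and $v=F(x+1/m)$, and integrate. The first term on the right has integral zero. Hence
\[
\|F(\cdot+1/m)-F\|^2\le12\int\phi(F)\le24\|F_1\|^2+24\,\theta\,W_1(\nu,\nu').
\]
For $|x|\le\pi m$ we have $|x|\le\frac{\pi m}2|e^{ix/m}-1|$. So $\|P_mF'\|\le\frac{\pi m}2\|F(\cdot+1/m)-F\|$. The lemma follows, since $\nu-h=F'+h_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{parch}]
Note that the logarithm is $1/w_0$-Lipschitz on $[w_0,\infty)$.

For (1), define $\sigma_t^\star$ by replacing all $\eta_i$, $i\le0$, in \eqref{volterra} by independent copies. Let $u_t=\E|\sigma_t^2-\sigma_t^{\star2}|$, so that $\tau(k)\le\sup_{t\ge k}u_t/w_0$. Choose $\theta\in(0,1)$ with $\bar w(1-\theta)^{-a}<1$. By \eqref{arch}, for $t\ge1$,
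\[
u_t\le\sum_{1\le j\le\theta t}w_ju_{t-j}+2\,\E\sigma_0^2\sum_{j>\theta t}w_j .
\]
Hence $t^au_t\le\bar w(1-\theta)^{-a}\max_{1\le i<t}i^au_i+C$, and $t^au_t$ is bounded.

For (2), we use the projection method of Wu \cite{Wu}. Write $\|\cdot\|_s$ for the norm of $\LL_s(\PP)$, and choose $s\in(1,2]$ with $\bar w\|\eta_0^2\|_s<1$. By \eqref{volterra}, $\|\sigma_0^2\|_s<\infty$. Now define $\sigma_t^\star$ by replacing only $\eta_0$, and let $u_t=\|\sigma_t^2-\sigma_t^{\star2}\|_s$. Then
\[
u_t\le2w_t\|Y_0^2\|_s+\|\eta_0^2\|_s\sum_{1\le j<t}w_ju_{t-j},
\]
so $\sum_{t\ge1}u_t<\infty$.

Let $\mathcal Q_i=\E(\cdot|\eta_k,k\le i)-\E(\cdot|\eta_k,k<i)$. We have
\[
e^{ixX_t}-g^*(x)=\sum_{j\ge1}\mathcal Q_{t-j}e^{ixX_t},\qquad\|\mathcal Q_{t-j}e^{ixX_t}\|_s\le|x|u_j/w_0 .
\]
For fixed $j$, the terms are martingale differences in $t$. Since $s\le2$, Burkholder's inequality gives
\[
\Big\|\frac1N\sum_{t=1}^Ne^{ixX_t}-g^*(x)\Big\|_s\le C|x|N^{1/s-1}.
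\]
This variable is bounded by $2$, so its second moment is at most $C|x|^sN^{1-s}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADD} S. Ammous, J. Dedecker and C. Duval (2023). Adaptive directional estimator of the density in $\mathbb R^d$ for independent and mixing sequences. arXiv:2305.13572.
\bibitem{AJ} N. Asin and J. Johannes (2016). Adaptive non-parametric estimation in the presence of dependence. arXiv:1602.00531.
\bibitem{BC} C. Butucea and F. Comte (2009). Adaptive estimation of linear functionals in the convolution model and applications. \emph{Bernoulli} 15.
\bibitem{CT} L. Cavalier and A. B. Tsybakov (2002). Sharp adaptation for inverse problems with random noise. \emph{Probab. Theory Related Fields} 123.
\bibitem{CDT} F. Comte, J. Dedecker and M.-L. Taupin (2006). Adaptive density estimation for general ARCH models. arXiv:math/0609745.
\bibitem{CDT2} F. Comte, J. Dedecker and M.-L. Taupin (2006). Adaptive density deconvolution with dependent inputs. arXiv:math/0606166.
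\bibitem{CRT} F. Comte, Y. Rozenholc and M.-L. Taupin (2006). Penalized contrast estimator for adaptive density deconvolution. \emph{Canad. J. Statist.} 34.
\bibitem{DP} J. Dedecker and C. Prieur (2005). New dependence coefficients. Examples and applications to statistics. \emph{Probab. Theory Related Fields} 132.
\bibitem{DPh} H. Dehling and W. Philipp (1982). Almost sure invariance principles for weakly dependent vector-valued random variables. \emph{Ann. Probab.} 10.
\bibitem{Fr} D. A. Freedman (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3.
\bibitem{GKL} L. Giraitis, P. Kokoszka and R. Leipus (2000). Stationary ARCH models: dependence structure and central limit theorem. \emph{Econometric Theory} 16.
\bibitem{HS} D. Hsu and S. Sabato (2016). Loss minimization and parameter estimation with heavy tails. \emph{J. Mach. Learn. Res.} 17.
\bibitem{Kul} R. Kulik (2008). Nonparametric deconvolution problem for dependent sequences. \emph{Electron. J. Stat.} 2.
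\bibitem{Ler} M. Lerasle (2011). Optimal model selection for density estimation of stationary data under various mixing conditions. \emph{Ann. Statist.} 39.
\bibitem{LO} M. Lerasle and R. I. Oliveira (2011). Robust empirical mean estimators. arXiv:1112.3914.
\bibitem{MPU} F. Merlev\`ede, M. Peligrad and S. Utev (1997). Sharp conditions for the CLT of linear processes in a Hilbert space. \emph{J. Theoret. Probab.} 10.
\bibitem{NY} A. S. Nemirovsky and D. B. Yudin (1983). \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley.
\bibitem{PW} R. E. A. C. Paley and N. Wiener (1934). \emph{Fourier Transforms in the Complex Domain}. American Mathematical Society.
\bibitem{Wu} W. B. Wu (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102.
\end{thebibliography}

\end{document}
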